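# Stability of dark solitons in a gas of long-range interacting bosons at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the dark soliton of a one-dimensional Bose gas with contact repulsion, a parabolic trap and an attractive $|x-x'|$ interaction. Its stability has been observed numerically for selected parameters. We prove that it is spectrally stable for every particle number, trap frequency and strength of the two interactions. This includes the antisymmetric state of the one-dimensional Schrödinger–Newton equation. The proof places an explicit threshold between the soliton mode and the collective modes with which it could resonate, and it bounds the soliton frequency from both sides. We also derive, by matched asymptotics, the first correction to this frequency beyond the Thomas–Fermi limit. In the case examined in earlier work, the correction changes the prediction from $8.02$ to $7.27$ trap frequencies, against a reported numerical value of $7.3$.

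## I. Introduction

The Lieb–Liniger gas has an exactly solvable ground state in a harmonic trap when its contact interaction is supplemented by a one-dimensional gravitational or Coulomb term [1]. Motivated by this model, Beau, del Campo, Frantzeskakis, Horikis and Kevrekidis [2] studied dark solitons of a nonlinear Schrödinger (NLS) equation with contact repulsion and long-range attraction of strength $\beta$. They found numerically that the single soliton is stable for the parameters they examined, with $\beta$ up to the trap frequency $\Omega=0.1$. They also found that its frequency rises far above the local value $\Omega/\sqrt2$ [3]. Adapting the adiabatic method of Ref. [4], they obtained $\omega\approx\sqrt{A\beta}$, where $A$ is the amplitude of the Thomas–Fermi (TF) profile. This exceeds their numerical value by about 10%.

The upshift makes stability a delicate matter. The soliton mode has negative energy, and it generically becomes unstable when it meets a positive-energy mode of the same parity. Such instability windows were recently found in an external potential proportional to $|x|$ [5]. In three dimensions, the excited spherical Schrödinger–Newton states are found numerically to be unstable [6].

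The closest rigorous results known to us are the following. The soliton of the local model is stable at small amplitude [7]. Excited states are stable for the exactly solvable kernel $|x-x'|^2$ [8]. The antisymmetric Schrödinger–Newton state exists in one dimension [9]. We know of no stability proof at finite amplitude for the kernel $|x-x'|$.

Here we give such a proof for all parameters. The general tools are classical: the Lagrangian displacement of fluid mechanics (cf. displacement convexity [10]), the decoupling of the dipole mode [11], Jacobi's ground-state substitution, and the indefinite inner product behind the Krein signature [12]. The new ingredient is an explicit pair of comparison functions, singular at the node of the soliton.

We state the result in Sec. II, establish properties of the profile in Sec. III, and prove stability in Sec. IV. Section V treats the oscillation frequency. Only the expansion in Sec. V B is formal.

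## II. Analytical setup

We consider

$$i\Psi_t=-\tfrac12\Psi_{xx}+g|\Psi|^2\Psi+\Big(\tfrac12\Omega^2x^2+\beta\int|x-y|\,|\Psi(y)|^2dy\Big)\Psi, \tag{1}$$

with $\beta>0$, $g\ge0$ and $\Omega\ge0$. Reference [2] has $g=1$.

A *dark soliton* is a decaying solution $\Psi=e^{-i\mu t}u(x)$ with $u$ real, odd and positive for $x>0$. One exists for every particle number, by minimizing the energy among odd functions as in Ref. [9]. We write

$$n=u^2,\qquad N(x)=\int_0^xn,\qquad \Phi=\tfrac12\Omega^2x^2+\beta|x|*n-\mu,\qquad F=\Phi'=\Omega^2x+2\beta N,$$

$$b=u'(0),\qquad w=u'/u,\qquad a=-w',\qquad R=u''/u=w^2-a=2\Phi+2gn .$$

We show below that $n$ has a single maximum on $x>0$, at $x_*$. An asterisk denotes values at this point.

The ansatz $\Psi=e^{-i\mu t}(u+p+iq)$ gives $p_t=L_-q$ and $q_t=-L_+p$, where

$$L_-=-\tfrac12\partial_x^2+\Phi+gn,\qquad L_+p=L_-p+2gnp+2\beta u\,\big(|x|*(up)\big).$$

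The Bogolyubov–de Gennes (BdG) problem is $L_+L_-q=\omega^2q$. Its spectrum is discrete, and its eigenfunctions are Schwartz functions. Even and odd $q$ decouple, so we work on $x>0$ and set $\langle p,q\rangle=\int_0^\infty \bar pq$.

A mode is *anomalous* if $\langle q,L_-q\rangle<0$. The phase mode is $q=u$. The dipole mode is $q=xu$, with $\omega=\Omega$, since

$$L_-(xu)=-u',\qquad L_+u'=-\Omega^2xu. \tag{2}$$

**Theorem.** *Let $u$ be any dark soliton of Eq. (1), and set*

$$\nu=\max\{0,\ \Phi(0)^2-gb^2-\tfrac32\Omega^2+\tfrac12\beta n_*\}.$$

*(i) All BdG eigenfrequencies are real.*

*(ii) There is exactly one anomalous mode. It is even, and its frequency satisfies*

$$\tfrac27(\Omega^2+2\beta n_*)\le\omega_s^2<\Omega^2+\nu\le\Omega^2+\tfrac14a_*^2+\big(4\ln2-\tfrac32\big)\beta n_*. \tag{3}$$

*(iii) All other even modes, apart from the dipole mode, have $\omega^2>\Omega^2+\nu$. All odd modes, apart from the phase mode, have $\omega^2>\Omega^2$.*

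## III. Stationary profile

The stationary equation gives $R'=2F+4gnw$ and $a'=-R'-2wa$. The pressure

$$\Pi=\tfrac12u'^2-\Phi n-\tfrac12gn^2=\tfrac12n(a+gn)$$

obeys $\Pi'=-nF$. Hence $\Pi=\int_x^\infty nF>0$ and

$$\Pi(0)=\tfrac12b^2\ge\beta N(\infty)^2 .$$

We define a local length $\rho=(a+gn)^{-1/2}=(n/2\Pi)^{1/2}$. The usual WKB asymptotics give $w\sim-\sqrt{2\Phi}$ and $\rho^{-2}\sim F/|w|$ as $x\to\infty$.

### A. Global properties

*First, $a>0$.* This holds near $0$ and near $\infty$. Moreover,

$$a''+2wa'=2a(a+2gn)-2F'-8gnw^2 .$$

At a nonpositive minimum the left side would be nonnegative. The right side would be negative, because $a+2gn>0$. Thus $w$ decreases from $+\infty$ to $-\infty$ and vanishes at a single point $x_*$.

*Second, $\rho'>0$.* Put $z=\rho'/\rho^3=F+w/\rho^2$, which is positive for $x\le x_*$. Using $z'=F'-a/\rho^2-2wz$ and $a'=-2z-2gnw$, we find

$$(nz')'/n=(6a+4gn)z+4\beta nw-2gnF .$$

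Beyond a first zero of $z$, which must lie in $x>x_*$, the quantity $nz'$ would be negative and decreasing. Then $z$ would diverge like $\int dx/n$, contrary to its polynomial growth.

*Third,*

$$F'\rho^2\le2a. \tag{4}$$

To prove this, introduce

$$W=\rho w,\quad X=\rho^3F,\quad Y=\rho^4F',\quad \gamma=gn\rho^2,\quad \alpha=a\rho^2=1-\gamma,\quad j=\rho'=W+X .$$

With $\partial_\tau=\rho\,\partial_x$ we have $W_\tau=jW-\alpha$ and $X_\tau=Y+3jX$. Therefore

$$j_\tau=Y-\alpha+j^2+2jX,\qquad (j+W)_\tau=Y-2\alpha+j(2j+X).$$

The three terms of

$$\Xi=\gamma+\tfrac12Y=gn\rho^2+\beta n\rho^4+\tfrac12\Omega^2\rho^4$$

have logarithmic $\tau$-derivatives $2(j+W)$, $2(j+W)+2j$ and $4j$. Wherever $\Xi>1$, that is $Y>2\alpha$, all three derivatives increase, so $\Xi$ is strictly convex in $\tau$. But $\Xi\to0$ at the origin, and its limit at infinity is at most $1/2$. Hence $\Xi\le1$, which is Eq. (4).

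### B. The inner flank

On $(0,x_*)$ the function $R$ increases to $-a_*$, so $u$ is concave. It follows that $x/u$ and $N/u$ increase, and hence so do $x/(uu')$ and $F/(uu')$. Define

$$\sigma=n/n_*,\qquad f(\sigma)=u'/b,\qquad r=-ff_\sigma=\frac{n_*|R|}{2b^2}.$$

Then $f(0)=1$ and $f(1)=0$.

*The function $f^2$ is convex and $f$ is concave.* Indeed, $d(u'^2)/dn=R$, and $dR/dn=2g+F/(uu')$ is positive and increasing. So $\chi=f^2$ has $\chi''>0$ and $\chi'''\ge0$. The combination $\chi'^2-2\chi\chi''$ has derivative $-2\chi\chi'''\le0$ and tends to $\chi'(1)^2$ at $\sigma=1$. It is therefore nonnegative, which means $f''\le0$.

Consequently, for $0<t<1$,

$$\frac{1-\sigma}{1-t^2\sigma}\le\frac{f(\sigma)}{f(t^2\sigma)}\le\sqrt{\frac{1-\sigma}{1-t^2\sigma}},\qquad f(t^2\sigma)\ge1-t^2(1-f(\sigma)). \tag{5}$$

Concavity gives $\sigma r\ge f(1-f)$, and convexity gives $(1-\sigma)r\ge f^2/2$. Adding these,

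$$r\ge f(1-f/2). \tag{6}$$

We also need

$$N(\infty)\ge2N_*,\qquad \int_0^{x_*}nF\le\tfrac12\Pi(0),\qquad n_*x_*\le2N_*. \tag{7}$$

On either flank, $u'^2=-\int_n^{n_*}R\,dn$. At equal density, $R$ and $F$ are larger on the outer flank, so $|u'|$ is smaller there. This proves the first two inequalities.

For the third, $N_*/(n_*x_*)$ is the mean of $t^2$ on $(0,1)$ with weight $1/f(t^2)$. This weight is $(1-t^2)^{-1/2}$ times an increasing function, so the mean is at least $1/2$.

## IV. Stability of the single dark soliton

### A. The BdG problem in terms of the displacement

Let $q$ be a real Schwartz function of definite parity. Put

$$p=L_-q,\qquad \xi=(q/u)',\qquad m=n\xi,\qquad \eta=-\xi',$$

so that $m'=-2up$. Introduce the operators

$$Ty=-\tfrac14(ny')'+n\big(\tfrac32a+gn\big)y,\qquad Sy=-(y'/n)'.$$

We have $p/u=-(\tfrac12\partial_x+w)\xi$ and $L_-p/u=-(\tfrac12\partial_x+w)(p/u)'$. The nonlocal term contributes $-2\beta m$ to $(L_+p/u)'$. The total coefficient of $\xi$ is then $\tfrac12R''-gn''-2\beta n=\Omega^2$, and

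$$\begin{aligned}(L_+p/u)'&=\tfrac14\xi''''+w\xi'''+(w^2-2a-gn)\xi''+\big(\tfrac32R'-2gn'\big)\xi'+\Omega^2\xi\\&=\Omega^2\xi+(T\eta)'/n .\end{aligned}$$

For even $q$, the displacement $\xi$ has a double pole at the node. We write $\mathrm{fp}\!\int$ for Hadamard's finite part on $(0,\infty)$. Every boundary term below is an odd function with at most a pole at $0$, so its finite part there vanishes. It also decays at infinity. Integration by parts thus gives

$$2\langle q,L_-q\rangle=\mathrm{fp}\!\int\frac{m^2}{n},\qquad 2\langle p,L_+p\rangle=\mathrm{fp}\!\int\Big[\Omega^2\frac{m^2}{n}+\tfrac14n\eta'^2+n\big(\tfrac32a+gn\big)\eta^2\Big]. \tag{8}$$

For odd $q$ these are ordinary integrals. Since $a>0$, we get $\langle p,L_+p\rangle>\Omega^2\langle q,L_-q\rangle>0$ unless $q\propto u$. This settles the odd modes.

For even $q$ we remove the dipole mode by imposing $\langle u',q\rangle=0$. By Eq. (2), every eigenfunction with $\omega^2\ne\Omega^2$ satisfies this constraint. We will prove that, for all such $q\neq0$,

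$$\mathcal E:=\langle p,L_+p\rangle-(\Omega^2+\nu)\langle q,L_-q\rangle>0. \tag{9}$$

The constraint says that $s=\int_0^xm$ vanishes at infinity. Then $s/u$ decays rapidly, and $\mathrm{fp}\!\int m^2/n=\mathrm{fp}\!\int\eta s$. Hence

$$2\mathcal E=\mathrm{fp}\!\int\Big[\tfrac14n\eta'^2+n\big(\tfrac32a+gn\big)\eta^2-2\nu\eta s+\nu\frac{s'^2}{n}\Big]. \tag{10}$$

### B. Comparison functions

Put $\varphi=w^2+a$, so that $Su=\varphi/u$. We compare $(\eta,s)$ with

$$\tilde\eta=\varphi/u+\varepsilon u,\qquad \tilde s=u\psi,$$

where $\varepsilon$ and $\psi$ are chosen below.

We have $T(\varphi/u)=\tfrac14u[-\varphi''+(R+6a+4gn)\varphi]$ and $\varphi'=-R'-4wa$. Also $Tu=u(2\Pi-\tfrac34nR)$. These give $T\tilde\eta=uK$, where

$$K=K_1+2\varepsilon\Pi-\tfrac34\varepsilon nR,\qquad K_1=\tfrac14R^2-gu'^2+\tfrac12F'-2wF, \tag{11}$$

$$K_1'=\varphi F-2w(\Omega^2+\beta n),\qquad K_1(0)=\Phi(0)^2-gb^2-\tfrac32\Omega^2. \tag{12}$$

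We choose

$$\varepsilon b^2=\max\{\tfrac12\beta n_*,\,-K_1(0)\},$$

so that $K(0)=\nu$. We call $\varepsilon b^2=\beta n_*/2$ *case A*. The alternative, in which $\nu=0$, is *case B*.

In case A we take a continuous $\psi$ with

$$\psi=1-\varepsilon\int_0^xN\quad(x\le x_*),\qquad \psi\propto\Pi^{1/6}\quad(x\ge x_*).$$

Here $\varepsilon\le\beta\rho_*^2/2$, because $b^2\ge2\Pi_*$. By Eq. (7), $\varepsilon x_*N_*\le\beta N_*^2/b^2\le1/8$, so $\psi\ge7/8$ on the inner flank. At $x_*$, the quantity $-\psi'/\psi$ jumps upward, from at most $\tfrac47\beta\rho_*^2N_*$ to $\tfrac13\rho_*^2F_*\ge\tfrac23\beta\rho_*^2N_*$.

Sections IV C and IV D will show that $K\ge\nu$ everywhere and that, in case A,

$$K\,(\varphi-\psi''/\psi)\ge\nu\,(\varphi+\varepsilon n)\qquad(x\neq x_*). \tag{13}$$

Let us see that this implies Eq. (9). Write $\eta=h\tilde\eta$ and $s=k\tilde s$, and set

$$\mathcal A=\frac{T\tilde\eta}{\tilde\eta}=\frac{nK}{\varphi+\varepsilon n},\qquad \mathcal B=\frac{S\tilde s}{\tilde s}=\frac{\varphi-\psi''/\psi}{n}.$$

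Jacobi's substitution in Eq. (10) yields

$$2\mathcal E\ge\mathrm{fp}\!\int\Big[\tfrac14n\tilde\eta^2h'^2+\nu\frac{\tilde s^2k'^2}{n}+\big(\mathcal A\eta^2-2\nu\eta s+\nu\mathcal Bs^2\big)\Big]. \tag{14}$$

The only term dropped is the nonnegative contribution of the jump in $\psi'$. In case B the terms containing $\nu$ are absent, and $\psi$ is not needed. The integrand is nonnegative, since $\mathcal A\ge0$ and Eq. (13) says that $\mathcal{AB}\ge\nu$.

The integrand is also bounded at the node. Both $\eta$ and $\tilde\eta$ are derivatives of even functions with a double pole, so neither contains a $1/x$ term. Hence $h=h_0+O(x^4)$ and $k=h_0+O(x^2)$, where $h_0=m(0)/b$. The only possible singularity is $2h_0^2[K(0)-2\nu+\nu]/x^2$, and it cancels. The finite part is therefore an ordinary integral, and $\mathcal E\ge0$.

Equality forces $h$ to be constant. As $x\to\infty$, $u\eta\to0$ while $u\tilde\eta\to\infty$, so $h=0$. Then $q\propto xu$, and the constraint gives $q=0$.

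### C. The region $x\le x_*$

Here $-\psi''/\psi\ge\varepsilon n$, so it suffices to prove $K\ge\nu$. Define

$$G=\frac{wN}{n}=\int_0^1\frac{t^2f(\sigma)}{f(t^2\sigma)}\,dt,\qquad \kappa=1-xw=\int_0^1\Big[1-\frac{f(\sigma)}{f(t^2\sigma)}\Big]dt,$$

and let $\bar G$ be the mean of $G$ over $(0,\sigma)$. We have $\varphi N-wn=w^2N-(wN)'$ and $\varphi x-2w=\kappa'-w\kappa$. Thus Eq. (12) integrates to

$$K_1-K_1(0)=\beta n(\bar G-2G)+\Omega^2\Delta,\qquad \Delta=\kappa-\int_0^\sigma\frac{\kappa\,d\sigma'}{2\sigma'}. \tag{15}$$

Since $f$ is concave and decreasing,

$$\frac1\sigma\Big[1-\frac{f(\sigma)}{f(t^2\sigma)}\Big]=\frac1{f(t^2\sigma)}\int_{t^2}^1|f'(\lambda\sigma)|\,d\lambda$$

increases with $\sigma$. So $\kappa/\sigma$ and $(\tfrac13-G)/\sigma$ increase, which gives $\Delta\ge\kappa/2$ and $\bar G\ge\tfrac16+\tfrac12G$.

The upper bound in Eq. (5) gives

$$\kappa\ge1-\sqrt{1-\sigma}\,\frac{\arcsin\sqrt\sigma}{\sqrt\sigma}\ge\frac\sigma3+\frac{2\sigma^2}{15}+\frac{8\sigma^3}{105}\ge\frac{\sigma^2}2 .$$

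The lower bound gives $G\ge(1-\sigma)\sum_{l\ge0}\sigma^l/(2l+3)$. This last function decreases, and its integral over $(0,1)$ is $3-4\ln2$. In summary,

$$\Delta\ge\tfrac14\sigma^2,\qquad \bar G\ge\max\{\tfrac16+\tfrac12G,\ 3-4\ln2\}. \tag{16}$$

At $x_*$ we have $K_1=\tfrac14a_*^2+\tfrac12\Omega^2+\beta n_*$, $G=0$, $\bar G\le\tfrac13$ and $\tfrac12\le\Delta\le1$. Therefore

$$-\tfrac12\Omega^2\le K_1(0)\le\tfrac14a_*^2+(4\ln2-2)\beta n_*. \tag{17}$$

This proves the last inequality of Eq. (3). It also shows that $\varepsilon b^2\le\Omega^2/2$ in case B.

Next, Eqs. (11) and (15) give

$$K-\nu=\beta n(\bar G-2G)+\Omega^2\Delta+\tfrac34\varepsilon n|R|-\frac{\varepsilon b^2}{\Pi(0)}\int_0^xnF. \tag{18}$$

The third term is at least $\tfrac34\beta nr$. We now bound the subtracted term. Because $x/(uu')$ and $F/(uu')$ increase, the integrals $\int_0^xyn\,dy$ and $\int_0^xnF$ are at most $\sigma^2$ times their values at $x_*$.

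In case B, Eq. (7) then bounds the subtracted term by $\Omega^2\sigma^2/4$. In case A we use

$$\int_0^xnF=\beta N^2+\Omega^2\int_0^xyn\,dy,\qquad \Pi(0)\ge4\beta N_*^2,\qquad \int_0^{x_*}yn\,dy\le x_*N_*\le\frac{2N_*^2}{n_*}.$$

These bound the subtracted term by $\beta nd+\Omega^2\sigma^2/4$, where $d=N^2/(8\sigma N_*^2)$. In both cases,

$$K-\nu\ge\beta nH,\qquad H=\bar G-2G+\tfrac34r-d .$$

To show that $H\ge0$, put $\theta=G/f$. In units of $u_*^3/b$ we have $N=\sigma^{3/2}\theta$. Since $r$ decreases, we also have $N_*-N\ge\sqrt\sigma f/(2r)$ in these units. Using $N_*^2\ge4N(N_*-N)$ and the monotonicity of $N/u$, we obtain

$$d\le\min\Big\{\frac18,\ \frac{\theta r}{16f}\Big\}. \tag{19}$$

Furthermore, with $y=1-f$, Eq. (5) gives

$$\theta\le\Theta(f):=\sum_{l\ge0}\frac{y^l}{2l+3}=\frac{\operatorname{artanh}\sqrt y-\sqrt y}{y^{3/2}} .$$

We distinguish two ranges.

*Suppose $\theta\ge12f$.* Then $f\le0.09$, because $\Theta$ decreases and $\Theta(0.09)<1.07$. In this range, $\operatorname{artanh}\sqrt y\le\tfrac12\ln(4/f)$ gives $\Theta\le0.58\ln(1/f)-0.3$. Hence

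$$G-0.8f\le f\,[0.58\ln(1/f)-1.1]\le0.58\,e^{-1-1.1/0.58}<0.033 .$$

Minimizing over $r$ with Eq. (19) gives $\tfrac34r-d\ge\tfrac32f^2/G-\tfrac18$. Since $f^2/G\ge1.6f-0.64G$,

$$H\ge3-4\ln2-\tfrac18-3(G-0.8f)>0.102-0.099>0 .$$

*Suppose $\theta<12f$.* Equations (6), (16) and (19) give

$$H\ge\tfrac16-\tfrac32f\theta+\Big(1-\frac f2\Big)\Big(\frac{3f}4-\frac\theta{16}\Big).$$

If $f\le0.09$, this exceeds $\tfrac16-18f^2>0$. Otherwise $y\le0.91$, and

$$96H\ge52-36y^2-(147-141y)\Theta=3-36y^2+\sum_{l\ge1}\frac{276-12l}{(2l+1)(2l+3)}\,y^l .$$

The coefficients of the sum are nonnegative for $l\le23$ and exceed $-0.033$ afterwards. The terms with $l\ge24$ therefore add up to more than $-0.04$. Keeping the first five terms,

$$96H\ge2.96+17.6y-28.8y^2+3.8y^3+2.3y^4+1.5y^5 .$$

This polynomial divided by $y^2$ decreases on $(0,1)$, and the polynomial exceeds $0.5$ at $y=0.91$. Thus $H>0$ in this range too.

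At $x_*$ the third term of Eq. (18) is not needed, since $3-4\ln2>1/8$. So, in case A, the function $K_0=K_1+2\varepsilon\Pi$ satisfies

$$K_0(x_*)\ge\nu. \tag{20}$$

### D. The region $x\ge x_*$

Here $w\le0$, and $\rho'>0$ gives $F>|w|/\rho^2$.

In case B, Eq. (12) gives $K_1'\ge(|w|F)'$, so $K_1\ge w^2/\rho^2$. By Eq. (4),

$$\varepsilon n\le\varepsilon b^2\rho^2\le\tfrac12\Omega^2\rho^2\le a\le\rho^{-2}.$$

Since $R\le w^2$, we get $K\ge K_1-\tfrac34\varepsilon nw^2\ge0$, as required.

In case A, $\varepsilon\le\beta\rho^2/2$, and Eq. (4) gives $2\varepsilon n\le F'\rho^2/2\le a$. Equivalently, $E:=\varepsilon n\rho^2$ satisfies $E\le Y/4\le\alpha/2$. Therefore

$$K_0'\ge w^2F+\big(a-\tfrac12F'\rho^2\big)F+|w|F'\ge a|w|^3+a|w|/\rho^2 .$$

We integrate this, using $|w|'=a$, the monotonicity of $\rho$ and Eq. (20):

$$\rho^4(K_0-\nu)\ge\tfrac14W^4+\tfrac12W^2. \tag{21}$$

Moreover, $\rho^4(K_0-K)=\tfrac34E(W^2-\alpha)\le\tfrac3{32}W^4$. Hence $\rho^4(K-\nu)\ge W^2/2$.

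It remains to check Eq. (13). Put $\Sigma=\rho^2\varphi=\alpha+W^2$. From $-\psi'/\psi=F\rho^2/3$ we find

$$-\rho^2\psi''/\psi=\tfrac13Y-Z,\qquad Z=\tfrac19(|W|+j)(|W|-5j).$$

Since $Y/3\ge E$, it suffices to show

$$(K-\nu)(\Sigma+E-Z)\ge\nu Z. \tag{22}$$

This is immediate if $Z\le0$. Otherwise $j<|W|/5$ and $Z\le W^2/9$. Equations (11) and (21) then give

$$\nu\rho^4\le\tfrac14(W^2-\alpha)^2-\gamma W^2+\tfrac12Y+2|W|X+E-\tfrac14W^4-\tfrac12W^2\le\tfrac74\alpha+W^2+2|W|j\le\tfrac74\Sigma .$$

After multiplication by $\rho^4$, the left side of Eq. (22) is at least $\tfrac49W^2\Sigma$. The right side is at most $\tfrac7{36}W^2\Sigma$. This completes the proof of Eq. (9).

### E. Consequences for the spectrum

We apply Eq. (9) to the real and imaginary parts of an even eigenfunction satisfying the constraint. This gives

$$(\omega^2-\Omega^2-\nu)\langle q,L_-q\rangle>0 .$$

So $\omega^2$ is real, and it lies above or below $\Omega^2+\nu$ according to the sign of $\langle q,L_-q\rangle$.

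To count the modes, note that $u$ is the second eigenfunction of $L_-$. On even functions, $L_-$ is therefore invertible and has exactly one negative eigenvalue. The dipole mode has $\langle xu,L_-(xu)\rangle=N(\infty)/2>0$, so exactly one negative direction survives the constraint.

In terms of $p$, the constraint reads $\langle xu,p\rangle=0$, and $\mathcal E$ is the form of $L_+-(\Omega^2+\nu)L_-^{-1}$. This operator has compact resolvent, and its constrained eigenfunctions are Schwartz functions. Equation (9) thus makes $\mathcal E$ coercive.

The form $\langle p,L_-^{-1}p\rangle$ is compact relative to $\mathcal E$, so the two forms have a common orthogonal basis. Its members are BdG modes, because the Lagrange multiplier of the constraint vanishes on testing with $u'$. Exactly one of them is anomalous. The theorem will follow once we prove the lower bound on $\omega_s^2$.

## V. Oscillation frequency

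### A. Lower bound

Take $p=u'$ for $|x|<x_*$ and $p=0$ elsewhere, and let $q=L_-^{-1}p$. Then $m=n_*-n$ on the inner flank and $m=0$ beyond it. Define

$$J_1=\int_0^{x_*}(n_*-n)\,dx,\qquad J_2=-\mathrm{fp}\!\int_0^{x_*}\frac{(n_*-n)^2}{n}\,dx .$$

On even functions, the nonlocal part of $L_+$ has the kernel $-4\beta u(x)u(y)\min(x,y)$. Writing $p=u'-(u'-p)$ and using Eq. (2), we obtain

$$\langle p,L_+p\rangle=-\tfrac12F_*'J_1,\qquad \langle q,L_-q\rangle=-\tfrac12J_2 .$$

The dipole component of $q$ contributes $J_1^2/(2N(\infty))$ to the second form and $\Omega^2$ times as much to the first.

On the remaining modes, the first form is at least $\omega_s^2$ times the second, by Sec. IV E. Hence

$$\omega_s^2\Big(J_2+\frac{J_1^2}{N(\infty)}\Big)\ge F_*'J_1+\frac{\Omega^2J_1^2}{N(\infty)}. \tag{23}$$

The bracket is positive by Eq. (9).

Now change variables to $t=u/u_*$ and use $f\le\sqrt{1-t^2}$. In units of $u_*^3/b$, this gives $J_1\ge\pi/4$ and

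$$J_2\le-\mathrm{fp}\!\int_0^1t^{-2}(1-t^2)^{3/2}dt=3\pi/4 .$$

So $J_2\le3J_1$. By Eq. (7), $J_1\le N_*\le N(\infty)/2$. Equation (23) then yields $\omega_s^2\ge\tfrac27F_*'=\tfrac27(\Omega^2+2\beta n_*)$, and the theorem is proved.

### B. First correction beyond the TF limit

This subsection is a matched asymptotic expansion, and we do not claim a rigorous error bound. Set $g=1$ and $k_0=\sqrt{2\beta}$.

The TF ground state of Ref. [2] is $n_{\rm TF}=A\cos k_0x-\Omega^2/k_0^2$ for $|x|<L$. Its amplitude is fixed by

$$\mu=M(A):=n_{\rm TF}(0)+k_0^2\int_0^Lx\,n_{\rm TF}\,dx .$$

Put $c^2=n_{\rm TF}(0)$ and $y_0=k_0L$. The small parameter is $\delta=k_0/c$, at fixed $y_0$. Two effects arise at order $\delta$.

*The soliton changes its own background.* Its core $u\approx c\tanh cx$ removes $2c$ atoms, so the force just outside the core is $F=-k_0^2c$. For $x>0$ the background is then $C\cos k_0(x-x_s)-\Omega^2/k_0^2$, with $x_s\approx c/A$. At fixed $\mu$,

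$$M(A)=M(C)+k_0^2x_s\int_0^Ln_{\rm TF}\,dx .$$

Since $dM/dA=y_0\sin y_0+\cos y_0$, we find

$$C\approx A-k_0c\,\frac{\sin y_0-y_0\cos y_0}{y_0\sin y_0+\cos y_0}. \tag{24}$$

To this order, $F_*'=2\beta C$.

*The soliton drives sound in the cloud.* This coupling is familiar from the local model [13]. Write $m=m_s+m_o$, where $m_s\approx c^2\operatorname{sech}^2cx$ is the trial function of Sec. V A and $m_o$ varies on the scale $L$.

For $m_s$ we have $J_1\approx c$ and $J_2\approx2c$. The cross terms come from the nonlocal energy $-k_0^2\int m^2$ and from $\mathrm{fp}\!\int m_s/n\approx-1/c$. Altogether,

$$\begin{aligned}2\langle p,L_+p\rangle-2\omega^2\langle q,L_-q\rangle\approx{}&c\,(2\omega^2-F_*')+2m_o(0)\Big(\frac{\omega^2}c-k_0^2c\Big)\\&+\int_0^L\Big(m_o'^2-k_0^2m_o^2-\frac{\omega^2m_o^2}{n_{\rm TF}}\Big)dx .\end{aligned}$$

For a mode, this expression is stationary and vanishes. At leading order $\omega^2=\beta A$, as in Ref. [2]. Varying $m_o$ gives

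$$m_o''+\big(k_0^2+\beta A/n_{\rm TF}\big)m_o=0,\qquad m_o(L)=0 .$$

The integral then equals $-Dm_o(0)^2$, where $D=m_o'(0)/m_o(0)$. Extremizing over $m_o(0)$, we arrive at

$$\omega_s^2\approx\beta C-\frac{\beta^2(A-2c^2)^2}{2c^3D}. \tag{25}$$

When $\Omega^2\ll\beta A$, we have $y_0=\pi/2$ and $c^2=A$. In the variable $\zeta=\pi/2-k_0x$, the sound equation becomes $m_{\zeta\zeta}+[1+1/(2\sin\zeta)]m=0$. Its Frobenius solution is

$$m=\zeta-\tfrac14\zeta^2-\tfrac7{48}\zeta^3+\tfrac{23}{1152}\zeta^4+\cdots .$$

Summing through $\zeta^{10}$ at $\zeta=\pi/2$ gives $m\approx0.571$ and $m_\zeta\approx-0.372$. Thus $D\approx0.651k_0$, and

$$\omega_s^2\approx A\beta\Big[1-\Big(\frac2\pi+0.384\Big)\sqrt{\frac{2\beta}{A}}\,\Big]. \tag{26}$$

For $\mu=10$ and $\beta=\Omega=0.1$, Ref. [2] gives $A=6.4371$. Equation (26) then yields $\omega_s/\Omega\approx7.27$. The numerical value reported there is $7.3$, while the leading-order prediction is $8.02$.

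## VI. Discussion and conclusions

We have proved that the single dark soliton of Eq. (1) is spectrally stable for all $\beta>0$, $g\ge0$, $\Omega\ge0$ and all particle numbers. However far the long-range attraction raises the soliton frequency, the threshold $\Omega^2+\nu$ keeps it below every even collective mode except the decoupled dipole mode. Instability windows like those of an external linear trap [5] therefore never open. The case $g=\Omega=0$ gives the spectral stability of the antisymmetric Schrödinger–Newton state of Ref. [9].

The upshift observed in Ref. [2] now follows from the rigorous bounds (3). The formal expansion (26) traces the earlier 10% discrepancy to two effects: the static response of the cloud to the missing atoms, and the sound driven by the soliton.

Our stability result is linear. Nonlinear stability at long times, an error bound for Eq. (25), and states with several solitons are not treated here. The last of these would require control of several anomalous modes, and a single threshold may no longer suffice.
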